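# Canonical weighted centers from one comparison lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Temkin's theorem on regular schemes and stacks with enough derivations. It states that every ideal has a canonical weighted center, that this center is compatible with all regular morphisms, and that blowing it up lowers the multiorder. We record finitely many identities expressing the coordinates of the center as derivatives of elements of the ideal. One lemma shows that wherever these identities hold, no other center is as good. The identities persist at nearby points, after regular base change, and on the blow-up.

## 1. The theorem

### Definitions

All schemes and stacks are noetherian over ℚ. A regular scheme $X$ *has enough derivations* if, for each point $p$ and each regular system of parameters $x_1,\dots,x_n$ at $p$, there are derivations $\partial_1,\dots,\partial_n$ defined near $p$ with $(\partial_ix_j)$ invertible at $p$. Inverting this matrix gives *dual* derivations, for which it is the identity. They need not commute. A regular stack has enough derivations if some smooth cover by a scheme does.

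For elements $t_1,\dots,t_r$ of a ring and rationals $w_1\ge\dots\ge w_r\ge0$, define ideals
$$F(t,w)_a=(t^\alpha:\ w\cdot\alpha\ge a),\qquad a\in\mathbb Q .$$
We call $w$ the *weight*. Weights are padded with zeros and compared lexicographically.

A *center* of weight $w_1\ge\dots\ge w_r>0$ on $X$ is a family of ideals $J=(J_a)$ that is locally either trivial (all $J_a=\mathcal O_X$) or of the form $F(t,w)$, where $t$ is part of a regular system of parameters at each point of $V(t)$. We allow $r=0$. On a stack, "locally" means smooth-locally. The *support* is $V(J)=V(J_1)$. The *multiorder* is $d=(1/w_1,\dots,1/w_r,\infty)$, so smaller weight means larger multiorder. The center is *admissible* for an ideal $I$ if $I\subset J_1$.

These are the centers $[t_1^{d_1},\dots,t_r^{d_r}]$ of [T1], in the usual filtration notation. Indeed, at a point of $V(t)$, the filtration $F=F(t,w)$ is that of a monomial valuation: the least weight of a monomial in the power series expansion. Hence
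$$g^m\in F_{ma}\iff g\in F_a\qquad(m\ge1),\tag{1}$$
and $F_M$ is the integral closure of $(t_1^{Md_1},\dots,t_r^{Md_r})$ for sufficiently divisible $M$. So $F$ and the ℚ-ideal $[t^d]$ determine each other, and the two notions of admissibility agree. The filtration determines its weight, because
$$\dim\,(F_a+\mathfrak m^2)/\mathfrak m^2=\#\{i:w_i\ge a\}\qquad(a>0).\tag{2}$$

A nontrivial admissible center is *maximal* if every other nontrivial admissible center has larger weight, or the same weight and strictly smaller support. It is *canonical* if it remains maximal on every open set meeting its support.

The ideal $I$ *has a canonical stratification* if each $p\in V(I)$ lies in the support of a canonical center on some neighborhood of $p$. The multiorder of that center is denoted $\operatorname{mord}_I(p)$, and we put $\operatorname{mord}_I=(0)$ off $V(I)$. The strata are obtained by taking the canonical center, removing its support, and repeating.

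**Theorem** (Temkin [T1, §§3.3–3.4]). *Let $X$ be a regular stack with enough derivations and let $I\ne\mathcal O_X$ be an ideal.*

**(a)** *$I$ has a canonical center $J$, of weight $w$ say, and a canonical stratification.*

**(b)** *Let $\pi:Y\to X$ be any regular morphism. If $\pi(Y)$ meets $V(J)$, then $J\mathcal O_Y$ is the canonical center of $I\mathcal O_Y$. In all cases $\operatorname{mord}_{I\mathcal O_Y}=\operatorname{mord}_I\circ\pi$, and the canonical stratification of $I$ pulls back to that of $I\mathcal O_Y$.*

**(c)** *Suppose $V(I)$ is nowhere dense, and let $N>0$ be an integer with all $Nw_i$ integral. Let $X'$ be the weighted blow-up along $J^{1/N}$, and let $I'$ be the pullback of $I$ divided by that of $J$. Then $X'$ is regular with enough derivations, and the multiorder of $I'$ is everywhere smaller than that of $J$.*

**(d)** *If $X$ is a scheme and $I$ has a maximal contacts flag, then $J$ is the center associated with that flag.*

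The blow-up is recalled in §5 and flags in §6. In (b), $Y$ need not have enough derivations. For $I=\mathcal O_X$ only the trivial center is admissible, and there is nothing to prove.

### Earlier proofs

Weighted resolution is due to Abramovich–Temkin–Włodarczyk [ATW] and McQuillan [M]. Włodarczyk [W] simplified it using Rees algebras and torus actions; see also [ABQTW].

Temkin [T1] proves the theorem above by restricting coefficient ideals to hypersurfaces of maximal contact. He uses one induction for canonicity, functoriality of each ingredient for (b), and a second induction, on transforms of coefficient ideals, for (c). His extension to excellent schemes [T2], a setting also treated in [M], takes this theorem as input.

The most elementary proof I know is that of Brais [B], for varieties, which extends [AQS]. He constructs the center at a closed point from the Newton graph, without coefficient ideals, and proves it maximal there. Globalization, smooth functoriality, and the computation of the invariant on the degeneration to the weighted normal cone are then further steps.

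### What is new

The new ingredients are the notion of a *certificate* and the comparison lemma for it (Lemma 2). That lemma does not assume that the point lies on the center, or that the certificate was constructed there. The separate steps of the earlier proofs therefore become one statement applied to four rings:

| Ring | Conclusion |
|---|---|
| $\mathcal O_{X,p}$ | maximality and independence of choices |
| $\mathcal O_{X,q}$, for $q$ near $p$ | semicontinuity and gluing |
| $\widehat{\mathcal O}_{Y,q}$ | functoriality for all regular morphisms |
| a local ring of a smooth cover of $X'$ | the multiorder drops |

The construction of the center is never compared with a second run of itself. The proofs of (a)–(c) use no coefficient ideals, no derivative ideals and no restriction to hypersurfaces of maximal contact. These appear only in (d), whose statement involves them.

Several ideas are borrowed. The recursion in Lemma 3 is Brais's "Method 1". Lemma 1(ii) is a form of the replacement lemma of [W]. Rescaling derivations on a blow-up goes back to Giraud, and we do it on the space used in [W]. Section 6 shortens Temkin's induction. All of this is proved below. We assume only textbook commutative algebra and the standard presentation of a weighted blow-up.

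## 2. Weightings of a local ring

Let $(R,\mathfrak m)$ be a regular local ℚ-algebra. A *weighting* of $R$ is a filtration $F=F(x,w)$, where $x_1,\dots,x_n$ is a regular system of parameters and $w_1\ge\dots\ge w_n\ge w_{n+1}=0$. We call $x$ *coordinates* of $F$. We have $F_aF_b\subset F_{a+b}$, and $F_a\subset\mathfrak m$ for $a>0$. Again $F$ is *admissible* for $I$ if $I\subset F_1$.

**Lemma 1.** *Let $F=F(x,w)$ be a weighting and let $1\le j\le n+1$.*

(i) *If a derivation $\delta$ kills $x_1,\dots,x_{j-1}$, then $\delta F_a\subset F_{a-w_j}$.*

(ii) *Let $t\in F_c$, where $c>0$ and $c\ge w_j$. If $t\notin\mathfrak m^2+(x_1,\dots,x_{j-1})$, then $c=w_j$ and $F$ has coordinates beginning with $x_1,\dots,x_{j-1},t$.*

(iii) *Let $\partial_i$ be derivations dual to $x$, and put $\partial^\alpha=\partial_n^{\alpha_n}\cdots\partial_1^{\alpha_1}$. Then $f\in F_a$ if and only if $\partial^\alpha f\in\mathfrak m$ whenever $w\cdot\alpha<a$.*

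*Proof.* (i) This is the Leibniz rule, since $w_i\le w_j$ for $i\ge j$.

(ii) Write $t$ as an $R$-linear combination of distinct monomials of weight at least $c$. By hypothesis, some variable $x_i$ with $i\ge j$ occurs with a unit coefficient. Then $c\le w_i\le w_j\le c$, so after swapping two variables of equal weight we may assume $i=j$.

Collecting the terms divisible by $x_j$ gives $t=\varepsilon x_j+g$. Here $\varepsilon$ is a unit and $g$ is a combination of monomials of weight at least $c$ in the other variables. So replacing $x_j$ by $t$ gives a regular system of parameters $x'$, with $x_j\in F(x',w)_c$ and $t\in F(x,w)_c$. Hence each filtration contains the other.

(iii) "Only if" follows from (i). Suppose $f\notin F_a$. By Krull's intersection theorem there is a largest $l$ with $f\in F_a+\mathfrak m^l$. Write
$$f=g+\sum_{|\beta|=l,\ w\cdot\beta<a}c_\beta x^\beta,\qquad g\in F_a .$$
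By maximality of $l$, some $c_\alpha$ is a unit. We have $\partial^\alpha g\in\mathfrak m$ by (i). For $\beta\neq\alpha$, some $\beta_i>\alpha_i$, so $\partial^\alpha(c_\beta x^\beta)\in(x_i)$. Thus $\partial^\alpha f\equiv\alpha!\,c_\alpha\not\equiv0\pmod{\mathfrak m}$. ∎

The condition $t\notin\mathfrak m^2+(x_1,\dots,x_{j-1})$ in (ii) holds if some derivation kills $x_1,\dots,x_{j-1}$ and sends $t$ to a unit. Indeed, such a derivation maps that ideal into $\mathfrak m$.

## 3. Certificates

Let $I$ be an ideal of a ℚ-algebra $A$. Take $t_1,\dots,t_r\in A$ and rationals $w_1\ge\dots\ge w_r>0$. A derivation of $A$ *has level $i$* if it kills $t_1,\dots,t_{i-1}$. It then also has every lower level.

**Definition.** The pair $(t,w)$ is a *certificate* for $I$ if the following hold for each $j\le r$.

- **(C1)** Some derivation of level $j$ sends $t_j$ to a unit.
- **(C2)** There are $f\in I$ and derivations $\delta_1,\dots,\delta_m$, with $m\ge0$, of levels $i_1,\dots,i_m\le j$, such that
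$$t_j=\delta_1\cdots\delta_mf,\qquad w_j+w_{i_1}+\dots+w_{i_m}=1 .$$

For example, let $f=(x^2+y^2z)/2$. The identities $x=\partial_xf$, $y=\partial_y\partial_zf$ and $z=\partial_y^2f$ make $(x,y,z)$, with weight $(\frac12,\frac13,\frac13)$, a certificate for $(f)$.

A certificate remains one in every $A$-algebra to which its derivations extend, in particular in every localization. The $t_j$ are allowed to be units.

**Lemma 2 (comparison).** *Let $(t,w)$ be a certificate for an ideal $I$ of a regular local ring. Let $G$ be an admissible weighting of weight $u\le w$. Then $u=w$, all $t_j$ lie in $\mathfrak m$, and $G=F(t,w)$.*

*Proof.* Let $j\le r$. Suppose inductively that $u_i=w_i$ for $i<j$, and that $G$ has coordinates beginning with $t_1,\dots,t_{j-1}$. Then $u_j\le w_j$.

By Lemma 1(i), a derivation of level $i\le j$ maps $G_a$ into $G_{a-u_i}\subset G_{a-w_i}$. Since $I\subset G_1$, (C2) gives $t_j\in G_{w_j}$. By (C1) and Lemma 1(ii), $u_j=w_j$ and $t_j$ can be taken as the $j$-th coordinate.

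After $r$ steps, $u\le w$ forces $u_i=0$ for $i>r$. ∎

**Lemma 3 (existence).** *Let $X$ be a regular scheme with enough derivations and let $p\in V(I)$. Then $I_p$ has a certificate $(t,w)$ with all $t_j\in\mathfrak m_p$ and $I_p\subset F(t,w)_1$. Its derivations are defined near $p$.*

*Proof.* For $k=0,1,\dots$ we construct an admissible weighting $F(x,w)$ of $\mathcal O_{X,p}$ such that $(x_1,\dots,x_k;w_1,\dots,w_k)$ is a certificate and $w_{k+1}=\dots=w_n$. For $k=0$, take any $x$ and $w=(1,\dots,1)$.

Given step $k$, choose derivations $\partial_i$ dual to $x$. For $0\le c\le w_{k+1}$ put $w(c)=(w_1,\dots,w_k,c,\dots,c)$. By Lemma 1(iii), $F(x,w(c))$ is admissible exactly when
$$w(c)\cdot\alpha\ge1\quad\text{for all $\alpha$ with }\partial^\alpha I_p\not\subset\mathfrak m_p .$$
Only the componentwise minimal such $\alpha$ matter, and there are finitely many by Dickson's lemma. So there is a least $c$ satisfying these inequalities, and it is rational. If $c=0$, as happens when $k=n$, we are done.

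Otherwise, there are $f\in I_p$ and $\alpha$ such that $\partial^\alpha f$ is a unit, $w(c)\cdot\alpha=1$, and the last nonzero entry $\alpha_j$ has $j>k$. Let $\beta$ be $\alpha$ with $\alpha_j$ lowered by one, and put $t=\partial^\beta f$.

Then $\partial_jt=\partial^\alpha f$ is a unit, and $t\in F(x,w(c))_c$ by Lemma 1(i). By Lemma 1(ii), $F(x,w(c))$ has coordinates beginning with $x_1,\dots,x_k,t$. Give $\partial_i$ the level $\min(i,k+1)$. Then $\partial_j$ verifies (C1) for $t$, and the identity $t=\partial^\beta f$ verifies (C2). This completes step $k+1$. ∎

Lemma 3 involves finitely many functions, derivations and identities. So on some affine neighborhood $U=\operatorname{Spec}A$ of $p$, the pair $(t,w)$ is a certificate and $I\subset F(t,w)_1$. By (C1), $t$ is part of a regular system of parameters at each point of $V(t)$. Thus $F(t,w)$ is an admissible center on $U$ whose support contains $p$. We call $(U,t,w)$ a *chart* at $p$.

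## 4. Existence and functoriality

We need two standard facts about derivations.

**Lemma 4.** *Let $X=\operatorname{Spec}A$ be regular.*

(i) *If $Y\to X$ is a regular morphism of schemes and $q\in Y$, then every derivation $\delta$ of $A$ extends to $S=\widehat{\mathcal O}_{Y,q}$.*

(ii) *If $X$ has enough derivations, so does every regular scheme of finite type over $X$.*

*Proof.* (i) Let $p$ be the image of $q$. By continuity, $\delta$ extends to $\widehat{\mathcal O}_{X,p}=K[[x]]$. Since the morphism is regular, $x$ extends to a regular system of parameters $(x,y)$ of $S$. In characteristic zero, $K$ lies in a coefficient field $L$ of $S$, so $S=L[[x,y]]$. Since $L/K$ is separable, $\delta|_K$ extends to a derivation $L\to S$. Apply it to power series coefficientwise, and add $\sum_i\delta(x_i)\,\partial/\partial x_i$.

(ii) At a point of $\operatorname{Spec}A[T_1,\dots,T_m]$, take parameters $(x,y)$, where $x$ comes from $X$ and $y$ restricts to parameters of the fiber. Extend the derivations dual to $x$ coefficientwise. The $\partial/\partial T_i$ kill $x$, and $(\partial y/\partial T)$ has full rank by the Jacobian criterion. So affine space over $X$ has enough derivations.

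A regular closed subscheme is locally $V(z_1,\dots,z_c)$ for a regular system of parameters $z$. The derivations dual to the remaining parameters restrict to it. ∎

**Proof of (a) and (b).** We begin with schemes. Say that an admissible center $J$ of weight $w$, possibly with empty support, *dominates* if

> at every point $q$, every admissible weighting of weight $\le w$ equals $J_q$.

In particular, there is no such weighting at points outside $V(J)$. Two dominating centers of the same weight are equal: apply the condition for each to the nontrivial stalks of the other.

*Step 1. A nontrivial dominating center is canonical.* Let $E$ be a nontrivial admissible center of weight $\le w$. Then $E_q=J_q$ for all $q\in V(E)$. So $E$ has weight $w$ and $V(E)\subset V(J)$, with equality only if $E=J$. The same argument applies on every open set meeting $V(J)$.

*Step 2. The center of a chart dominates after every regular base change $Y\to U$.* Its pullback is an admissible center, since regular morphisms preserve partial systems of parameters. Let $G$ be an admissible weighting of weight $\le w$ at $q\in Y$. By Lemma 4(i), $(t,w)$ is a certificate in $\widehat{\mathcal O}_{Y,q}$. Lemma 2 gives $G=F(t,w)$ after completion, and hence before completion by faithful flatness.

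*Step 3. Gluing.* Cover $V(I)$ by finitely many charts and let $w$ be the least of their weights. Keep the centers of the charts of weight $w$. On the other charts, and on $X\setminus V(I)$, take the trivial center, regarded as having weight $w$. By Step 2, each of these centers dominates after every regular base change. So they agree on overlaps and glue to a nontrivial center $J$ with the same property.

By Step 1, $J$ is canonical, and so is $J\mathcal O_Y$ whenever it is nontrivial. The same holds for the center of a chart at any $p\in V(I)$. This gives canonical stratifications on $X$ and $Y$, and the equality $\operatorname{mord}_{I\mathcal O_Y}=\operatorname{mord}_I\circ\pi$. Applying the result to $X\setminus V(J)$, and repeating, shows that the strata pull back, with empty ones omitted.

*Step 4. Stacks.* Let $P\to X$ be a smooth cover by a scheme with enough derivations. The two pullbacks of its center to an étale cover of $P\times_XP$ dominate, so they agree. Hence the center descends to $X$. Likewise, the center of a chart of $P$ descends to the open image of that chart.

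If $Y\to X$ is regular, then $Y$ has a smooth cover by a scheme that is regular over $P$, and the pulled-back centers dominate there. Weights, inclusions of supports and equalities of ideals can be checked on a smooth cover. So Step 1 and the conclusions of Step 3 carry over. ∎

*Remark.* For a scheme, the smooth-local and Zariski-local notions of center agree. Suppose a filtration $E$ of a regular local ring becomes a weighting of weight $w$ on a smooth cover. By (2), there are $x_i\in E_{w_i}$, for $i\le r$, that are independent modulo $\mathfrak m^2$. By Lemma 1(ii) they can be taken as coordinates on the cover, so $E=F(x,w)$ by faithful flatness. This equality spreads to a neighborhood, because a center is generated by its terms of degrees $w_1,\dots,w_r$.

## 5. The multiorder drops

We recall the standard presentation of the blow-up ([W], [QR], [ABQTW, §2.4]). Suppose $J=F(t,w)$ on $\operatorname{Spec}A$, and put $n_i=Nw_i$. Let
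$$A'=A[s,t'_1,\dots,t'_r]\subset A[s^{\pm1}],\qquad t'_i=s^{-n_i}t_i,$$
$$B_+=\operatorname{Spec}A'\setminus V(t'_1,\dots,t'_r).$$
Over $\operatorname{Spec}A$ we have $X'=[B_+/\mathbb G_m]$, where $s$ has degree $-1$. The slices $t_i'=1$, modulo $\mu_{n_i}$, give the local description used in [T1]. Thus $B_+$ is a smooth cover of this part of $X'$, and $I'$ pulls back to $s^{-N}IA'$.

The ring $A'$ is regular. To see this, consider $A[s,T]/(t_i-s^{n_i}T_i)_i$. Inverting $s$ gives $A[s^{\pm1}]$. Along $s=0$, the equations together with $s$ are part of a regular system of parameters of $A[s,T]$. So the quotient is regular, $s$ is a nonzerodivisor in it, and it equals $A'$.

**Proof of (c).** By the above and Lemma 4(ii), $X'$ is regular with enough derivations. By (b), we may assume that $X$ is a scheme. It suffices to show that, on a smooth cover of $X'$, no weighting of weight $\le w$ is admissible for $I'$.

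Away from $V(J)$ nothing changes, and this holds because $J$ dominates. So we work over a chart $(\operatorname{Spec}A,t,w)$ of $J$.

*We claim that $(t',w)$ is a certificate for $s^{-N}IA'$.* Given a derivation $\delta$ of $A$ of level $i$, extend it to $A[s^{\pm1}]$ by $\delta s=0$, and put $\delta'=s^{n_i}\delta$. Then
$$\delta'(t'_l)=s^{\,n_i-n_l}\,\delta(t_l).$$
This is zero for $l<i$, and it lies in $A'$ for $l\ge i$ because $n_i\ge n_l$. So $\delta'$ is a derivation of $A'$ of level $i$. The case $l=i$ gives (C1). The identity in (C2) becomes
$$\delta'_1\cdots\delta'_m(s^{-N}f)=s^{\,n_{i_1}+\dots+n_{i_m}-N}\,t_j=t'_j .$$
This proves the claim.

At every point of $B_+$, some $t'_j$ is a unit. By Lemma 2, no admissible weighting there has weight $\le w$. ∎

*Remark (termination).* By (C2), $\sum_{i\le j}a_iw_i=1$ for some integers $a_i\ge0$ with $a_j\ge1$. So, given $w_1,\dots,w_{j-1}$, only finitely many possible values of $w_j$ exceed any given positive bound. Weights of bounded length therefore cannot increase forever. In particular, on a finite-dimensional scheme, iterating (c) turns $I$ into the unit ideal.

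## 6. Maximal contacts flags

Nothing above depends on this section. We first recall the definitions from [T1].

Let $I$ have maximal order $e$ on $X$, with $0<e<\infty$. Let $D^{\le l}I$ be the ideal generated by applying at most $l$ derivations to sections of $I$, and put
$$C(I)=\sum_{l<e}(D^{\le l}I)^{e!/(e-l)} .$$
A function is a *maximal contact* to $I$ if, at each point where $I$ has order $e$, it is a parameter lying in $D^{\le e-1}I$.

A *maximal contacts flag* is a sequence of functions $t_1,\dots,t_r$ such that:

- each $H_i=V(t_1,\dots,t_i)$ is a regular divisor in $H_{i-1}$, where $H_0=X$;
- $t_i|_{H_{i-1}}$ is a maximal contact to $I_{i-1}$, where $I_0=I$ and $I_i=C(I_{i-1})|_{H_i}$;
- $I_r=0$.

Let $e_i$ be the maximal order of $I_{i-1}$. The *associated center* is $F=F(t,w)$, where $w_i=e_i^{-1}\prod_{j<i}(e_j-1)!$. Its support $H_r$ is nonempty, since each $H_i$ contains the points where $I_{i-1}$ has maximal order.

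**Proof of (d).** By Step 1 of §4, it suffices to show that $F$ is admissible and dominates. We induct on $r$. If $r=0$, then $I=0$ and this is clear.

Let $r\ge1$. Put $e=e_1$ and $c=(e-1)!$, and let bars denote restriction to $H_1$, which has enough derivations by Lemma 4(ii). At a point of order $e$ we have $C(I)\subset\mathfrak m^{e!}$, so $w_2\le w_1=1/e$. After rescaling by $c$, the induction hypothesis says:

- $I_1\subset\bar F_c$;
- any weighting $E$ at $q\in H_1$ of weight $\le(w_2,\dots,w_r)$ with $I_1\subset E_c$ equals $\bar F_q$.

*Admissibility.* At a point of $H_r$, extend $t$ to a regular system of parameters and take dual derivations. Let $f\in I$ and $w\cdot\alpha<1$, so that $\alpha_1<e$. The restriction of $(\partial_1^{\alpha_1}f)^{e!/(e-\alpha_1)}$ lies in $I_1\subset\bar F_c$. By (1), the restriction of $\partial_1^{\alpha_1}f$ lies in $\bar F_{1-\alpha_1w_1}$.

The derivations $\partial_2,\dots,\partial_n$ restrict to $H_1$, so Lemma 1(i) gives $\partial^\alpha f\in\mathfrak m$. Hence $f\in F_1$ by Lemma 1(iii).

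*Domination.* Let $G$ be an admissible weighting at $q$ of weight $u\le w$. Then $G_1\subset\mathfrak m^e$, and $u_1<1/e$ would give $G_1\subset\mathfrak m^{e+1}$. So $I$ has order $e$ at $q$, and $u_1=1/e$.

By Lemma 1(i), $D^{\le l}I\subset G_{1-l/e}$. Hence $t_1\in G_{w_1}$ and $C(I)\subset G_c$. By Lemma 1(ii), we may take $t_1$ as the first coordinate of $G$. Then $\bar G$ is a weighting with $I_1\subset\bar G_c$, so $\bar G=\bar F_q$ by induction.

Thus $q\in H_r$, $u=w$, and $t_i\in G_{w_i}+(t_1)=G_{w_i}$ for all $i$. Applying Lemma 1(ii) to $t_2,\dots,t_r$ in turn gives $G=F_q$. ∎
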